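\documentclass[onecolumn,amsmath,amssymb]{revtex4}
\begin{document}

\title{The exact distribution of the coverage in one-dimensional random sequential adsorption and its uniform asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study random sequential adsorption (RSA) of unit particles on an interval of length $l$, that is, R\'enyi's parking process. The probability of each number of particles is obtained exactly, at saturation and at every finite time, as a finite sum of explicit non-negative integrals. This replaces a formula of Iwasa and Fukuda, which we show to be incorrect. The derivation represents the number of particles by independent blocks whose length has the Dickman function as its tail. At saturation this leads to an asymptotic formula with relative error $O(1/l)$ for every possible coverage, including the extreme ones. It yields the large deviation function, a local central limit theorem, an even--odd effect at close packing, and log-concavity for large $l$.
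\end{abstract}

\maketitle

\section{Introduction}

In random sequential adsorption, objects arrive one by one at random positions and stick unless they overlap an earlier object \cite{Evans}. The process ends in a saturating state with a random coverage. How likely is each value of this coverage?

On a line, R\'enyi \cite{Renyi} found the limit $\rho_R=0.7475\ldots$ of the mean coverage. The variance and the central limit theorem are also known \cite{DR,Mannion}, with extensions to finite times \cite{CFJP} and to higher dimensions \cite{SPY}. Less is known about the individual probabilities. For lattice models, Krapivsky \cite{Krapivsky} reduced them to a Riccati equation and solved it for the shortest exclusion range. In the continuum they obey a quadratic recursion, which Palacios and Mac\^edo \cite{PM} recently generalized and solved in closed form for $l<3$. The equilibrium model, in which saturating states have equal weights, is solved \cite{DH}, but its distribution is a different one. Iwasa and Fukuda \cite{IF} proposed a formula for RSA on an interval of any length. As we show below, it already fails for $3<l<4$.

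The purpose of this paper is to solve the recursion for all lengths and times, and to determine the asymptotic size of every non-zero probability at saturation. As far as we know, even the large deviation function and the local limit theorem have not been obtained before for the saturated continuous process.

\section{The main result}

Particles of unit length are put on $[0,l]$ one after another. Each position is uniform among those which cause no overlap. Let $P_{l,n}$ be the probability that the process stops with $n$ particles. For the kinetics, left ends are proposed in $[0,l-1]$ at unit rate per unit length, and overlapping proposals are rejected. Let $P_{l,n}(t)$ be the probability of $n$ particles at time $t$. Throughout the paper
\[
 L:=l+1,\qquad m:=n+1,\qquad \rho:=m/L,
\]
and $*$ denotes convolution in the length variable $x$.

Put $w(x):=2-x$ and $f_1(x):=1/x$ for $1\le x<2$, and let both vanish elsewhere. For $k\ge2$ let $f_k(x):=0$ if $x\le2$, and otherwise
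\begin{equation}
 f_k(x):=\frac{(w*f_{k-1})(x)}{x(x-2)}
 =\int f_1(x_1)\prod_{j=2}^{k}\frac{w(x_j-x_{j-1})}{x_j(x_j-2)}\,dx_1\cdots dx_{k-1},\qquad x_k=x .
 \label{fk}
\end{equation}
For the kinetics, put $g_1(x,t):=e^{-t\max(x-2,0)}$ for $x\ge1$ and $g_1(x,t):=0$ for $x<1$, and define
\begin{equation}
 f_k(x,t):=\int_0^t e^{-x(t-t')}g_k(x,t')\,dt',\qquad
 g_{k+1}(x,t):=\int_0^t e^{-(x-2)(t-t')}(w*f_k)(x,t')\,dt' .
 \label{fkt}
\end{equation}
The first part of the main result is exact.

\medskip\noindent{\bf Theorem 1.}
{\it For all $l>1$, $n\ge0$ and $t\ge0$,
\begin{align}
 P_{l,n}&=L\sum_{r=1}^{m}\frac1r\sum_{k_1+\cdots+k_r=m}(f_{k_1}*\cdots*f_{k_r})(L),\label{exact}\\
 P_{l,n}(t)&=\sum_{r=1}^{m}\ \sum_{k_1+\cdots+k_r=m}(g_{k_1}*f_{k_2}*\cdots*f_{k_r})(L,t),\label{exactt}
\end{align}
where the $k_i$ are positive integers.}
\medskip

All terms are non-negative, and $P_{l,n}>0$ exactly when $(l-1)/2<n<l$, that is, $1/2<\rho<1$.

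The formula of Ref.~\cite{IF} gives $P_{l,3}=3(l-3)^2/(l-2)^2$ for $3<l<4$. However, conditioning on the first particle gives $P_{y,2}=2(y-2)/(y-1)$ for $2<y<3$, and then
\[
 P_{l,3}=\frac{1}{l-1}\Bigl[(l-3)+2\int_2^{l-1}P_{y,2}\,dy\Bigr]=\frac{5(l-3)-4\ln(l-2)}{l-1},\qquad 3<l<4 .
\]
This vanishes only linearly at $l=3$. The error lies in Lemma 1 of Ref.~\cite{IF}, which asserts that all states with $n$ particles are equally likely. The density of each new particle is the reciprocal of the available length, and that length depends on the state.

For the second part, let $F_k(s):=\int e^{-sx}f_k(x)\,dx$. Define real functions $\Lambda(s)$ for $s\in\mathbb R$ and $I(\rho)$ for $1/2<\rho<1$ by
\begin{equation}
 \sum_{k\ge1}F_k(s)e^{-k\Lambda(s)}=1,\qquad I(\rho):=-\min_{s\in\mathbb R}\,[s+\rho\Lambda(s)].
 \label{Lam}
\end{equation}

\noindent{\bf Theorem 2.}
{\it The function $I$ is real analytic and $I''>0$. There are absolute constants $C$ and $l_0$ such that, for all $l\ge l_0$ and all $n$ with $P_{l,n}>0$,
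\begin{equation}
 P_{l,n}=\sqrt{\frac{I''(\rho)}{2\pi L}}\;e^{-LI(\rho)}
 \Bigl[1+(-1)^m e^{-\frac83\sqrt{m(L-m)}}\Bigr](1+\epsilon_{l,n}),\qquad |\epsilon_{l,n}|\le\frac Cl .
 \label{asym}
\end{equation}}

Here $\rho$ may be arbitrarily close to $1/2$ or to $1$. The bracket is an even--odd effect, which matters when the uncovered length $l-n$ is of order $1/l$ or less.

\medskip\noindent{\bf Corollary.}
{\it (a) The only zero of $I$ is R\'enyi's constant, and $\rho_R=e^{-\gamma}\sum_k kF_k(0)$, where $\gamma$ is Euler's constant. At the two ends,
\[
 I(\rho)=\tfrac12\ln\tfrac1{1-\rho}-\tfrac12+o(1)\quad(\rho\to1),\qquad
 I(\rho)=\tfrac12\ln\tfrac1{2\rho-1}-\tfrac12+o(1)\quad(\rho\to\tfrac12).
\]
(b) Let $\sigma^2:=1/I''(\rho_R)$ and $y:=(m-\rho_RL)/(\sigma\sqrt L)$. Uniformly for $|y|\le L^{1/6}$,
\[
 P_{l,n}=\frac{e^{-y^2/2}}{\sqrt{2\pi\sigma^2L}}\Bigl[1+O\Bigl(\frac{1+|y|^3}{\sqrt L}\Bigr)\Bigr].
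\]
(c) For all sufficiently large $l$, $P_{l,n}^2>P_{l,n-1}P_{l,n+1}$ whenever $P_{l,n}>0$. In particular the distribution is unimodal.}

\section{The proof}

We begin with notation that covers saturation and finite times together. Let $u_m(x)$ be $P_{x-1,m-1}$, or $P_{x-1,m-1}(t)$, for $x\ge1$, and $0$ for $x<1$. At saturation, let $\nabla$ be multiplication by $x$ and put $g_k:=xf_k$. At finite time, let $\nabla:=x+\partial_t$. All functions involved, and their time derivatives, are locally bounded and vanish for $x<1$. Hence in both cases
\begin{equation}
 \nabla(a*b)=(\nabla a)*b+a*(\nabla b).
 \label{leib}
\end{equation}
We use the formal power series $u:=\sum z^mu_m$, $f:=\sum z^kf_k$ and $g:=\sum z^kg_k$.

For $x>2$, the first particle arrives at rate $x-2$. It leaves two independent intervals with parameters $x'$ and $x-x'$, where $x'$ is uniform on $[1,x-1]$. The numbers $m$ of empty spaces in the two parts add up. For $1\le x<2$ we have $u=z$ and $u*u=0$. Therefore
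\begin{equation}
 (\nabla-2)u=u*u-zw,
 \label{rec}
\end{equation}
and in the kinetic case $u(x,0)=z$ for $x\ge1$. This is the usual splitting recursion \cite{Renyi,DR,PM}. It determines $u_m(x)$ for $x\neq2$ by induction on $m$.

The proof consists of five lemmas. The first gives Theorem 1. It is the classical linearization of a Riccati equation, written in the length variable. (For Riccati equations in packing problems, see Refs.~\cite{Itoh,Krapivsky}.) What makes it useful here is that the resulting kernel $f$ is non-negative.

\medskip\noindent{\bf Lemma 1.}
{\it The series $u$ satisfies the renewal equation $u=g+f*u$ for $x\ne2$.}

\noindent{\bf Proof.}
In both cases the definitions (\ref{fk}) and (\ref{fkt}) give
\[
 \nabla f=g,\qquad (\nabla-2)g=zw*f-zw .
\]
Let $\tilde u:=g+f*g+f*f*g+\cdots$, so that $\tilde u=g+f*\tilde u$. We apply $\nabla-2$ to this identity, using Eq.~(\ref{leib}), and we also convolve it with $\tilde u$. This gives
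\begin{align*}
 (\nabla-2)\tilde u&=zw*f-zw+g*\tilde u+f*(\nabla-2)\tilde u,\\
 \tilde u*\tilde u&=g*\tilde u+f*\tilde u*\tilde u .
\end{align*}
By subtraction, $W:=(\nabla-2)\tilde u-\tilde u*\tilde u+zw$ satisfies $W=f*W$. Since $f$ has no constant term in $z$, it follows that $W=0$. Thus $\tilde u$ solves Eq.~(\ref{rec}). In the kinetic case $f(x,0)=0$, so $\tilde u(x,0)=g(x,0)=z$ for $x\ge1$. Hence $\tilde u=u$. $\Box$
\medskip

The coefficient of $z^m$ in $\tilde u$ is the right-hand side of Eq.~(\ref{exactt}). At saturation, Eq.~(\ref{leib}) gives $g*f^{*(r-1)}=(x/r)f^{*r}$, which yields Eq.~(\ref{exact}). This proves Theorem 1. From now on we consider only saturation.

\medskip\noindent{\bf Lemma 2.}
{\it The function $f_k$ vanishes outside $[k,2k]$, and for real $s$,
\begin{equation}
 F_k(s)\le\frac{2F_2(s)F_1(s)^{k-2}}{k!\,(k-2)!}\qquad(k\ge2).
 \label{Fk}
\end{equation}
Moreover $\sum_k\int f_k\,dx=1$ and $\sum_k\int xf_k\,dx=e^\gamma$.}

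\noindent{\bf Proof.}
The support follows from Eq.~(\ref{fk}). Since $x(2-x)\le1$, we have $w\le f_1$. Hence $f_k\le f_1*f_{k-1}/[k(k-2)]$ for $k\ge3$, which gives Eq.~(\ref{Fk}).

Next put $z=1$ in Lemma 1. For each $x$ the sums are finite, and $u=1$ for $x\ge1$. Thus $1=xf(x)+\int_0^{x-1}f$ for $x\geq1$, $x\ne2$. Therefore $T(x):=1-\int_0^xf$ equals $1$ on $[0,1]$ and satisfies $xT'(x)=-T(x-1)$ for $x>1$, $x\neq2$. This is the definition of the Dickman function, which tends to $0$ and has integral $e^\gamma$ over $[0,\infty)$ \cite{Tenenbaum}. $\Box$
\medskip

By Eq.~(\ref{Fk}), $\sum_kF_k(s)z^k$ is entire in $(s,z)$. For real $s$ its coefficients are positive. Hence $\Lambda$ is well defined and real analytic, and $\Lambda(0)=0$.

For each real $s$ we introduce a random block $(K,X)$, consisting of a number and a length, with the law
\[
 \Pr(K=k,\,X\in dx)=e^{-sx-k\Lambda(s)}f_k(x)\,dx,\qquad p_k:=\Pr(K=k).
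\]
Differentiating Eq.~(\ref{Lam}) twice gives
\[
 \alpha:=-\Lambda'(s)=\frac{\mathbb EX}{\mathbb EK},\qquad
 \Lambda''(s)=\frac{\mathbb E(X-\alpha K)^2}{\mathbb EK}>0 .
\]
We follow the saddle-point method of tilting and Fourier inversion \cite{Daniels}, which is standard for compound renewal processes when $s$ is bounded \cite{BM}. Theorem 2 requires estimates that are uniform over all real $s$. For this purpose put $\omega:=1+|s|$, let $\beta:=1$ for $s\ge0$ and $\beta:=2$ for $s<0$, and define
\[
 Z:=\omega|X-\beta K|,\qquad Y:=\omega(X-\alpha K),\qquad v:=\omega^2\Lambda''(s)=\mathbb EY^2/\mathbb EK .
\]
On the event $K=k$, the density of $Y$ and its Fourier transform are
\[
 h_k(y):=\omega^{-1}e^{-sx-k\Lambda}f_k(x)\big|_{x=\alpha k+y/\omega},\qquad
 \varphi_k(\tau):=\int e^{-i\tau y}h_k(y)\,dy .
\]
Below, $c$ and $C$ are positive constants which may change from line to line. They, and the constants in $O(\cdot)$, do not depend on $s$, $k$ or $m$. We write $a\asymp b$ for $cb\le a\le Cb$, and TV for the total variation on $\mathbb R$.

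\medskip\noindent{\bf Lemma 3.}
{\it Put $a_1:=p_1$ and $a_k:=p_2p_1^{k-2}/k!$ for $k\ge2$. The following hold for all real $s$.

(i) $p_1+p_2\ge7/8$ and $\mathbb EK\le2-p_1/2$.

(ii) For $s\ge0$, $p_1\asymp\omega^{-1/2}$. For $s<0$, $p_1\asymp1$ and $p_2\asymp1/\omega$.

(iii) Each of $\mathbb E[e^{Z/2};K=k]$, $\mathbb E[e^{|Y|/2};K=k]$ and ${\rm TV}(h_k)$ is at most $C^ka_k$.

(iv) $\omega|\alpha-\beta|\asymp1$ and $v\asymp1$.

(v) For each $\eta>0$ there is $\theta<1$, independent of $s$, such that $|\varphi_k(\tau)|\le\theta p_k$ for $k=1,2$ and real $\tau$ with $|\tau|\ge\eta$.}

\noindent{\bf Proof.}
By Eq.~(\ref{Fk}), $p_k\le2p_1p_2/[k!(k-2)!]$ for $k\ge3$. Hence
\[
 \sum_{k\ge3}(k-2)p_k\le p_1p_2\Bigl(\frac13+\frac1{12}+\frac1{120}+\cdots\Bigr)\le\frac{p_1p_2}2\le\frac18 .
\]
Since $\mathbb EK=2-p_1+\sum_{k\ge3}(k-2)p_k$, this proves (i).

Direct integration in Eq.~(\ref{fk}) gives
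\begin{equation}
 xf_2(x)=\begin{cases}1-\ln(x-1),&2<x\le3,\\[2pt]
 \frac2{x-2}-1-\ln\frac2{x-2},&3\le x\le4 .\end{cases}
 \label{f2}
\end{equation}
So $f_2$ is decreasing on $(2,4)$, and $f_2\asymp(4-x)^2$ there. Also $e^{-|s|y/\omega}\asymp e^{-y}$ for $0\le y\le2\omega$. It follows that $F_1\asymp e^{-\beta s}/\omega$, that $F_2\asymp e^{-2s}/\omega$ for $s\ge0$, and that $F_2\asymp e^{-4s}/\omega^3$ for $s<0$. Together with (i) and $p_2=p_1^2F_2/F_1^2$, this proves (ii).

The same estimates show that the conditional density of $Z$ at $y$ lies within constant factors of
\begin{equation}
 \begin{array}{lll}
 e^{-y},&0<y<\omega,&\text{given }K=1,\\
 (2-y/\omega)^2e^{-y},\quad&0<y<2\omega,\quad&\text{given }K=2,\ s\ge0,\\
 y^2e^{-y},&0<y<2\omega,&\text{given }K=2,\ s<0 .
 \end{array}
 \label{dens}
\end{equation}
Each of these laws is a mixture which contains the uniform law on $(1/2,1)$ with weight at least $c$. Given $K$, we have $Y=\pm Z+{\rm const}$. This proves (v), and also $\mathbb EZ\ge c$ and $v\ge c$.

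Let $M_k:=\mathbb E[e^{Z/2};K=k]$. By Eq.~(\ref{dens}), $M_k\le Cp_k$ for $k=1,2$. The sign of $X-\beta K$ is constant, so $M_k$ is $F_k(s\mp\omega/2)$ times the $k$-th power of a number independent of $k$. Thus Eq.~(\ref{Fk}) holds with $M$ in place of $F$, and $M_k\le C^ka_k$. Consequently $\omega|\alpha-\beta|=\mathbb EZ/\mathbb EK\asymp1$ and $|Y|\le Z+CK$. This gives the second bound of (iii) and completes (iv).

It remains to bound the variation. Let $\tilde f_k(x):=e^{-sx}f_k(x)$, so that ${\rm TV}(h_k)=\omega^{-1}e^{-k\Lambda}{\rm TV}(\tilde f_k)$. For $k=1,2$, the function $\tilde f_k$ jumps up at $x=k$ and elsewhere increases at a rate of at most $|s|\tilde f_k$. Hence, by Eq.~(\ref{dens}),
\[
 {\rm TV}(\tilde f_k)\le2\sup\tilde f_k+2|s|F_k\le C\omega F_k,
\]
that is, ${\rm TV}(h_k)\le Cp_k$. For $k\ge3$, the function $(e^{-sx}w)*\tilde f_{k-1}$ is supported in $[k,2k]$, and its variation is at most $F_1{\rm TV}(\tilde f_{k-1})$. Multiplication by the decreasing function $1/[x(x-2)]$ therefore gives
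\[
 {\rm TV}(h_k)\le\frac{2p_1}{k(k-2)}{\rm TV}(h_{k-1}).
\]
Induction completes (iii). $\Box$
\medskip

By (iv), $\alpha$ decreases from $2$ to $1$ as $s$ runs through $\mathbb R$. So for $1/2<\rho<1$ the minimum in Eq.~(\ref{Lam}) is attained at the unique $s$ with $\alpha=1/\rho$. It follows that $I$ is analytic, with
\begin{equation}
 I'(\rho)=-\Lambda(s),\qquad I''(\rho)=\alpha^3/\Lambda''(s)\asymp\omega^2 .
 \label{Ider}
\end{equation}
From now on $s$ has this value, so that $L=\alpha m$. Equation (\ref{exact}) becomes
\begin{equation}
 q:=\frac{e^{LI(\rho)}}{\alpha\omega}P_{l,n}=\sum_{r=1}^m\frac mr\sum_{k_1+\cdots+k_r=m}(h_{k_1}*\cdots*h_{k_r})(0).
 \label{q}
\end{equation}
Since $m\asymp l$, Theorem 2 is equivalent to
\begin{equation}
 q=\frac{\Pi}{\sqrt{2\pi mv}}\,[1+O(1/m)],\qquad \Pi:=1+(-1)^me^{-\zeta},\qquad\zeta:=\tfrac83m\sqrt{\alpha-1}.
 \label{goal}
\end{equation}

Put $\kappa:=1$ for even $m$ and $\kappa:=p_1$ for odd $m$. By (ii) and (iv), $\zeta\asymp mp_1$, and hence $\Pi\ge c\kappa$. Errors of size $O(\kappa e^{-cm})$ are therefore harmless in Eq.~(\ref{goal}). The factor $\kappa$ must be kept, because $p_1\to0$ at close packing.

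Define $\Phi(\xi,\tau):=\sum_k\varphi_k(\tau)\xi^k$. By (iii), it is analytic and uniformly bounded for complex $|\xi|<3$ and $|\tau|<1/2$. The Fourier transform of the sum of convolutions in Eq.~(\ref{q}) is
\begin{equation}
 A(\tau):=\sum_{r=1}^m\frac mr\sum_{k_1+\cdots+k_r=m}\varphi_{k_1}\cdots\varphi_{k_r}
 =\frac1{2\pi i}\oint\frac{\partial_\xi\Phi}{1-\Phi}\,\frac{d\xi}{\xi^m},
 \label{A}
\end{equation}
where the contour is a small circle around $0$. The last equality holds because $A/m$ is the coefficient of $\xi^m$ in $-\ln(1-\Phi)$.

\medskip\noindent{\bf Lemma 4.}
{\it For each fixed $\eta>0$, with constants depending on $\eta$,
\[
 q=\frac1{2\pi}\int_{-\eta}^{\eta}A(\tau)\,d\tau+O(\kappa e^{-cm}).
\]}

\noindent{\bf Proof.}
By (iii), the terms with $r=1$ in Eqs.~(\ref{q}) and (\ref{A}) are at most $m\kappa C^m/m!$. The convolutions with $r\ge2$ are continuous and have integrable transforms, so Fourier inversion applies to them.

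Let $\tau$ be real with $|\tau|\ge\eta$. Put $S(\xi):=\sum_k|\varphi_k(\tau)|\xi^k$, and let $S_{\rm o}$ be the odd part of $S$. By (i) and (v), $S(1)\le1-7(1-\theta)/8$. By (iii), $S'\le C$ on $[1,2]$. Hence there is $R\in(1,2)$, independent of $s$ and $\tau$, with $S(R)\le1-c$. The bound on the variation gives $|\varphi_k(\tau)|\le C^ka_k/|\tau|$. Thus $S(R)\le C/|\tau|$ and $S_{\rm o}(R)\le Cp_1/|\tau|$.

The terms of $A$ with $r\ge2$ have total modulus at most $mR^{-m}\sum_{r\ge2}S(R)^r$. If $m$ is odd, one of the $r$ numbers $k_i$ is odd, and we have instead the bound $mR^{-m}S_{\rm o}(R)\sum_{r\ge2}S(R)^{r-1}$. In both cases the result is at most $Cm\kappa R^{-m}/\tau^2$. Integration over $|\tau|\ge\eta$ finishes the proof. $\Box$
\medskip

The remaining integral is evaluated by Laplace's method, in the following uniform form.

\medskip\noindent{\bf Lemma 5.}
{\it Let $\psi$ and $G$ be analytic and bounded by $B$ in the disc $|\tau|<\eta_0$. Suppose that $\psi(0)=\psi'(0)=0$, $\psi''(0)=-v\le-1/B$ and $G(0)=1$. Then there is $\eta>0$ such that
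\[
 \frac1{2\pi}\int_{-\eta}^\eta e^{m\psi}G\,d\tau=\frac{1+O(1/m)}{\sqrt{2\pi mv}} .
\]
If $G\equiv1$, the term $O(1/m)$ equals $b/m+O(m^{-3/2})$, where $b:=\psi^{(4)}(0)/(8v^2)+5\psi'''(0)^2/(24v^3)$. The number $\eta$ and the constants depend only on $B$ and $\eta_0$.}

\noindent{\bf Proof.}
By Cauchy's estimates we can choose $\eta$ so that $|\psi+v\tau^2/2|\le v\tau^2/4$ on $[-\eta,\eta]$. On this interval
\[
 e^{m\psi}G=e^{-mv\tau^2/2}\bigl[1+G'(0)\tau+\tfrac m6\psi'''(0)\tau^3\bigr]
 +O\bigl((\tau^2+m\tau^4+m^2\tau^6)e^{-mv\tau^2/4}\bigr).
\]
The odd terms integrate to zero, which gives the first claim. For $G\equiv1$, we add $m\psi^{(4)}(0)\tau^4/24+m^2\psi'''(0)^2\tau^6/72$ to the bracket. The polynomial in the remainder then becomes $m|\tau|^5+m^2|\tau|^7+m^3|\tau|^9$, and Gaussian integration gives the second claim. $\Box$
\medskip

\noindent{\bf Proof of Theorem 2.}
We prove Eq.~(\ref{goal}) separately for $s\le s_0$ and $s>s_0$. The first argument works for any fixed $s_0$, with constants depending on $s_0$. The second needs $s_0$ to be large.

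\smallskip\noindent{\it Case 1: $s\le s_0$.}
Here $p_1\ge c$. We have
\[
 1-\Phi(\xi,0)=(1-\xi)Q(\xi),\qquad Q(\xi):=\sum_{j\ge0}\Pr(K>j)\,\xi^j .
\]
By (i), $|Q|\ge2-\mathbb EK\ge p_1/2$ for $|\xi|\le1$. Since $Q'$ is bounded for $|\xi|\le2$, there is a fixed $R\in(1,2)$ such that $|Q|\ge c$ for $|\xi|\le R$. In this disc $\Phi(\xi,\tau)-\Phi(\xi,0)=O(|\tau|)$.

Let $\tau$ lie in a sufficiently small fixed complex disc. By Rouch\'e's theorem, $1-\Phi$ has exactly one zero $\xi_+(\tau)=1+O(|\tau|)$ in $|\xi|\le R$, and $|1-\Phi|\ge c$ on $|\xi|=R$. The zero is simple, hence analytic in $\tau$. Moving the contour in Eq.~(\ref{A}) to $|\xi|=R$ gives
\[
 A=e^{m\psi}+O(R^{-m}),\qquad\psi:=-\ln\xi_+ .
\]
For small imaginary $\tau$, Eq.~(\ref{Lam}) identifies the zero near $1$ and shows that $\psi(\tau)=\Lambda(s+i\omega\tau)-\Lambda(s)+i\alpha\omega\tau$. Therefore
\begin{equation}
 \psi(0)=\psi'(0)=0,\qquad\psi^{(j)}(0)=(i\omega)^j\Lambda^{(j)}(s)\quad(j\ge2),
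 \label{psi}
\end{equation}
and in particular $\psi''(0)=-v$. In this case $\Pi=1+O(e^{-cm})$, so Lemmas 4 and 5 give Eq.~(\ref{goal}).

\smallskip\noindent{\it Case 2: $s>s_0$.}
Put $\delta:=s^{-1/2}\asymp p_1$. By (iii), for $|\xi|\le2$ and $|\tau|\le1/4$,
\[
 \Phi=\varphi_2(\tau)\xi^2+O(\delta),\qquad\varphi_2(\tau)=1+O(\delta+|\tau|).
\]
Take $s_0$ large and $|\tau|<\eta_0$, with $\eta_0$ small. Then $|1-\Phi|\ge1$ on $|\xi|=2$. By Rouch\'e's theorem there are exactly two zeros inside this circle, $\xi_+$ near $1$ and $\xi_-$ near $-1$. They are analytic in $\tau$ and satisfy $\varphi_2\xi_\pm^2=1+O(\delta)$. Hence we can write
\[
 \xi_+=e^{-\psi},\qquad\xi_-=-e^{-\psi+\chi},\qquad\chi(\tau)=O(\delta),
\]
where $\psi$ is bounded and satisfies Eq.~(\ref{psi}) as before.

Move the contour in Eq.~(\ref{A}) to $|\xi|=2$. The new integral is $O(2^{-m})$, and for odd $m$ it is $O(\delta2^{-m})$. Indeed, replacing $\Phi$ by its even part in $\xi$ changes the integrand by $O(\delta2^{-m})$. For odd $m$ the integrand is then even in $\xi$, so its integral vanishes. Thus
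\begin{equation}
 A=e^{m\psi}H+O(\kappa2^{-m}),\qquad H(\tau):=1+(-1)^me^{-m\chi(\tau)} .
 \label{AH}
\end{equation}

Next we compute $\chi(0)$, which is real. By Eqs.~(\ref{fk}) and (\ref{f2}), for $y>0$,
\[
 f_1(1+y)=1+O(y),\qquad f_2(2+y)=\tfrac12+O(y),\qquad f_3(3+y)=\tfrac y6+O(y^2).
\]
Up to factors $1+O(1/s)$, the transforms $F_1,F_2,F_3$ are therefore $e^{-s}/s$, $e^{-2s}/(2s)$ and $e^{-3s}/(6s^2)$, and $\mathbb E[Z\,|\,K=2]$ is $1$. By (iii), $p_2=1+O(\delta)$, $\mathbb EK=2+O(\delta)$ and $\mathbb E[Z;K\ne2]=O(\delta)$. We insert these in $p_1^2=p_2F_1^2/F_2$, $p_3=p_1p_2F_3/(F_1F_2)$ and $\alpha-1=\mathbb EZ/(\omega\mathbb EK)$, and obtain
\begin{equation}
 p_1=\sqrt2\,\delta+O(\delta^2),\qquad p_3=\frac{\sqrt2}3\delta+O(\delta^2),\qquad\alpha-1=\frac{\delta^2}2+O(\delta^3).
 \label{edge}
\end{equation}
The equation $\Phi(-e^{\chi(0)},0)=1$ reads $-2\Pr(K\text{ odd})+2\chi(0)=O(\delta^2)$. Hence
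\begin{equation}
 \chi(0)=p_1+p_3+O(\delta^2)=\frac{4\sqrt2}3\delta+O(\delta^2),\qquad m\chi(0)=\zeta\,[1+O(\delta)].
 \label{chi}
\end{equation}

Since $\chi=O(\delta)$ on the whole disc, Cauchy's estimate lets us decrease $\eta_0$, independently of $s$, so that $|\chi(\tau)-\chi(0)|\le\chi(0)/2$. Then $|H|\le2$, and for odd $m$ also $|H|\le2m\chi(0)$. In both cases $|H(\tau)|\le CH(0)$. Lemma 5 therefore applies with $G=H/H(0)$.

Finally, for large $s_0$, Eq.~(\ref{chi}) and $\delta\asymp\zeta/m$ give
\[
 |H(0)-\Pi|\le\frac Cm\zeta^2e^{-\zeta/2}\le\frac Cm(1-e^{-\zeta})\le\frac Cm\Pi .
\]
Together with Eq.~(\ref{AH}) and Lemma 4, this proves Eq.~(\ref{goal}). $\Box$
\medskip

\noindent{\bf Proof of the Corollary.}
(a) As $s\to+\infty$, we have $p_2\to1$, so $\Lambda=-s-\frac12\ln(2s)+o(1)$. Also $s(\alpha-1)\to1/2$ by Eq.~(\ref{edge}). As $s\to-\infty$, (ii) and (iii) show that $p_1$, $\mathbb EK$ and $\mathbb EZ$ tend to $1$. Since $F_1\sim e^{-2s}/(2|s|)$, we get $\Lambda=-2s-\ln(2|s|)+o(1)$ and $|s|(2-\alpha)\to1$. Substitution in $I=-(s\alpha+\Lambda)/\alpha$ gives both expansions.

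By Eq.~(\ref{Ider}) and $\Lambda(0)=0$, the strictly convex function $I$ has its minimum at $s=0$, and the minimum is $0$. There $\rho=\mathbb EK/\mathbb EX=e^{-\gamma}\sum_kkF_k(0)$ by Lemma 2. The expansions show that $\sqrt{I''}\asymp\omega\asymp e^{2I}$, so Eq.~(\ref{asym}) gives $P_{l,n}\le Ce^{-(L-2)I(\rho)}$. The coverage thus concentrates at the zero of $I$, which must be $\rho_R$.

(b) This is Taylor's formula for $I$ and $I''$ at $\rho_R$, inserted in Eq.~(\ref{asym}).

(c) Fix $L$ and put $D:=\min(L-m,\,m-L/2)$. We may assume $D>1$, since otherwise $P_{l,n-1}P_{l,n+1}=0$. By (iv), $\omega\asymp L/D$. We bound the second difference in $m$ of the logarithm of each factor in Eq.~(\ref{asym}).

Equation (\ref{psi}) and Cauchy's estimates give $\Lambda^{(j)}=O(\omega^{-j})$ for $j=3,4$, while $\Lambda''\asymp\omega^{-2}$. Regard $m$ as a real variable. Then
\[
 \frac{ds}{dm}=\frac{L}{m^2\Lambda''}=O\Bigl(\frac{\omega^2}L\Bigr),\qquad
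 \frac{d^2s}{dm^2}=O\Bigl(\frac{\omega^3}{L^2}\Bigr),\qquad
 \frac{d^2}{dm^2}\ln I''=O\Bigl(\frac{\omega^2}{L^2}\Bigr).
\]
On the other hand, $d^2(LI)/dm^2\asymp\omega^2/L$. For large $L$, the second difference of $-LI+\frac12\ln I''$ is therefore at most $-cL/D^2$.

The second difference of $\ln\Pi$ is $O(e^{-\sqrt L})$ if $L-m\ge2$. Otherwise it is at most $\ln2+o(1)$, and then $L/D^2\ge L/4$. In both cases the upper bound is $o(L/D^2)$.

The second difference of $\ln(1+\epsilon_{l,n})$ is $O(1/L)$. This proves the claim for $D\le c_0L$, where $c_0$ is a small constant. For $D>c_0L$, the parameter $s$ stays in a compact set. There Case 1 and Lemma 5 give $\epsilon_{l,n}=b(s)/m+O(m^{-3/2})$, and $b$ is continuous by Eq.~(\ref{psi}). The second difference of $\ln(1+\epsilon_{l,n})$ is then $o(1/L)$, and the claim follows again. $\Box$

\section{Concluding Remarks}

The number of particles in one-dimensional RSA obeys a renewal equation with an explicit non-negative kernel. This gives its exact distribution for every length, and a single asymptotic formula for all possible coverages at saturation. The even--odd effect has a simple origin in this representation. Near close packing almost all blocks have $K=2$, while an odd value of $n+1$ requires at least one odd block.

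Iwasa and Fukuda \cite{IF} raised two further questions, namely the inclusion of the kinetics and the consistency with the known mean coverage. For the corrected distribution, these are answered by Eq.~(\ref{exactt}) and part (a) of the Corollary.

We have not computed the constants $C$ and $l_0$ in Theorem 2, and we do not know whether log-concavity holds for every $l$. A uniform asymptotic formula at finite time, starting from Eq.~(\ref{exactt}), is another open problem.

\end{document}
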